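\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bE}{\mathbb E}

\keywords{Multivariate normal approximation, Gaussian interpolation, time-dependent dynamical systems}

\begin{document}
\title[A short proof of a CLT with a rate]{A short proof of a central limit theorem with a rate for time-dependent dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Hella's multivariate central limit theorem with a rate of convergence, with the original constant. The proof needs only one of the two fourth-order correlation conditions and allows a singular covariance matrix. The univariate Wasserstein bound follows from the same estimate.
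\end{abstract}
\maketitle

\section{Introduction}

Let $T_1,T_2,\dots$ be measurable maps of a probability space $(X,\mathcal B,\mu)$, not necessarily preserving $\mu$, and let $f\colon X\to\bR^d$ be bounded and measurable. Put $f^i=f\circ T_i\circ\dots\circ T_1$. Hella \cite[Theorem 2.1]{H} showed that decay of correlations gives an explicit bound on the distance between
\[
W=\frac1{\sqrt N}\sum_{i=0}^{N-1}\bigl(f^i-\mu(f^i)\bigr)
\]
and the centered normal law with the same covariance. The theorem extends the stationary result of Hella, Lepp\"anen and Stenlund \cite{HLS}, and it has been applied to expanding, quasistatic and intermittent systems \cite{H,HL}. Later work, such as \cite{LS,HaL}, obtains sharper rates from correlation bounds of a different, functional type.

The only earlier proof of Hella's theorem that we know is the one in \cite{H}, which takes four of its steps from \cite{HLS}. These are the regularity of the solution to the multivariate Stein equation (Lemma 3.3 there), a Taylor estimate (Proposition 4.3), a fluctuation bound for a quadratic form in the summands (Lemma 4.6), and the transfer of a decorrelation hypothesis from the test function to the Stein solution (Lemma 5.1).

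Our main simplification concerns the quadratic form, which contains all products of two summands at most $K$ steps apart. Its variance is a sum over four time indices, and the earlier proof bounds its fluctuation by $O(\sqrt{(K+1)/N})$. This precision is not needed, since the Taylor error is already of order $(K+1)/\sqrt N$. We therefore estimate each of the $2K+1$ lags separately. At a fixed lag $r$, two products shifted by $s$ involve four times whose middle gap is $|r-s|$, whether or not the two pairs interlace. A single covariance inequality then does all the work (Lemma \ref{lem:lag}), and one hypothesis of \cite{H} is never used. We also differentiate along a Gaussian interpolation instead of solving the Stein equation. This removes both the regularity lemma and the transfer lemma.

The tools are classical. Expanding around a sum with a gap goes back to Stein \cite{St} and Bolthausen \cite{B}, and our decomposition is that of \cite{HLS,H} with the terms grouped by lag. Gaussian interpolation is due to Slepian \cite{Sl}. R\"ollin \cite{R} uses it in place of the Stein equation, and it is known that smooth test functions permit singular covariances \cite{M}. Treating sample autocovariances one lag at a time is standard in covariance estimation \cite{NW,Ha}. Our contribution is the observation that this cruder treatment, with only one fourth-order condition, already gives Hella's bound with its stated constant.

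The results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}.

\subsection*{Notations and conventions}
Greek subscripts denote coordinates and range over $1,\dots,d$. For vectors we write $|v|_1=\sum_\alpha|v_\alpha|$ and $(u\otimes v)_{\alpha\beta}=u_\alpha v_\beta$, and for matrices $\langle P,Q\rangle=\sum_{\alpha,\beta}P_{\alpha\beta}Q_{\alpha\beta}$. The derivative of $A\colon\bR^d\to\bR^d$ is the matrix $(DA)_{\alpha\beta}=\partial_\beta A_\alpha$. The norm $\|D^kh\|_\infty$ is the largest supremum norm of a $k$th order partial derivative of $h$. We write $\Phi_\Sigma(h)$ for the integral of $h$ against the possibly degenerate normal law $\mathcal N(0,\Sigma)$, and $Z$ for a standard normal variable.

\section{Results in the abstract setting}\label{sec:results}

Let $f^0,f^1,\dots$ be random vectors in $\bR^d$ on $(X,\mathcal B,\mu)$, with all coordinates bounded in absolute value by a constant $\|f\|_\infty$. Fix integers $0\le K<N$. Set $\bar f^i=f^i-\mu(f^i)$ and
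\[
W=\frac1{\sqrt N}\sum_{0\le i<N}\bar f^i,\qquad
W_n=\frac1{\sqrt N}\sum_{\substack{0\le i<N\\|i-n|>K}}\bar f^i,\qquad
\Sigma_N=\mu(W\otimes W).
\]

\begin{thm}\label{thm:main}
Let $h\colon\bR^d\to\bR$ be three times differentiable, with $\|D^kh\|_\infty<\infty$ for $k=1,2,3$. Assume the following.
\begin{itemize}
\item[(A1)] There are $C_2,C_4>0$ and a non-increasing $\rho\colon\bN_0\to[0,\infty)$, with $\rho(0)=1$ and $\sum_i i\rho(i)<\infty$, such that
\begin{align}
|\mu(\bar f^i_\alpha\bar f^j_\beta)|&\le C_2\rho(j-i),\label{eq:two}\\
|\mu(\bar f^i_\alpha\bar f^j_\beta\bar f^k_\gamma\bar f^l_\delta)
-\mu(\bar f^i_\alpha\bar f^j_\beta)\mu(\bar f^k_\gamma\bar f^l_\delta)|&\le C_4\rho(k-j)\label{eq:four}
\end{align}
whenever $0\le i\le j\le k\le l<N$ and $\alpha,\beta,\gamma,\delta$ take at most two distinct values.
\item[(A2)] There is a number $\tilde\rho(K)$ such that, for all $0\le n<N$, $t\in[0,1]$ and $v\in\bR^d$,
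\[
|\mu(\bar f^n\cdot\nabla h(v+tW_n))|\le\tilde\rho(K).
\]
\end{itemize}
Then
\begin{equation}\label{eq:main}
|\mu(h(W))-\Phi_{\Sigma_N}(h)|\le C_*\Bigl(\frac{K+1}{\sqrt N}+\sum_{i>K}\rho(i)\Bigr)+\sqrt N\,\tilde\rho(K),
\end{equation}
where
\[
C_*=6d^3\max\{C_2,\sqrt{C_4}\}\bigl(\|f\|_\infty\|D^3h\|_\infty+\|D^2h\|_\infty\bigr)\sqrt{\sum_{i\ge0}(i+1)\rho(i)}.
\]
\end{thm}

The conclusion is exactly that of \cite[Theorem 2.1]{H}. There it is also assumed that $\Sigma_N$ is positive definite and that
\begin{equation}\label{eq:unused}
|\mu(\bar f^i_\alpha\bar f^j_\beta\bar f^k_\gamma\bar f^l_\delta)|\le C_4\rho(\max\{j-i,l-k\}).
\end{equation}
Condition \eqref{eq:unused} does not follow from (A1). For example, let $f^0=\xi$ be a symmetric random sign and $f^j=\xi\eta_j$ for $j\ge1$, where the $\eta_j$ are bounded, centered, i.i.d.\ and independent of $\xi$, with nonzero third moment. Then (A1) holds with $\rho(i)=2^{-i}$ and constants independent of $N$, but $\mu(f^0f^jf^jf^j)=\mu(\eta_1^3)$ does not decay.

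For $d=1$ write $\sigma_N^2=\mu(W^2)$. The Wasserstein distance $d_{\mathscr W}(W,\sigma_NZ)$ is the supremum of $|\mu(h(W))-\bE h(\sigma_NZ)|$ over all $1$-Lipschitz functions $h$. The next result is \cite[Theorem 2.2]{H}, again without \eqref{eq:unused}.

\begin{thm}\label{thm:1d}
Let $d=1$ and $\sigma_N>0$. Assume \textup{(A1)} and the following.
\begin{itemize}
\item[(B2)] The bound $|\mu(\bar f^nA(W_n))|\le\tilde\rho(K)$ holds for all $0\le n<N$ and all differentiable $A\colon\bR\to\bR$ with $A'$ absolutely continuous and $\max_{0\le k\le2}\|A^{(k)}\|_\infty\le1$.
\end{itemize}
Then
\[
d_{\mathscr W}(W,\sigma_NZ)\le C_\#\Bigl(\frac{K+1}{\sqrt N}+\sum_{i>K}\rho(i)\Bigr)+2\max\{1,\sigma_N^{-2}\}\sqrt N\,\tilde\rho(K),
\]
where
\[
C_\#=12\max\{\sigma_N^{-1},\sigma_N^{-2}\}\max\{C_2,\sqrt{C_4}\}(1+\|f\|_\infty)\sqrt{\sum_{i\ge0}(i+1)\rho(i)}.
\]
\end{thm}

The applications in \cite{H,HL} go through unchanged, and we do not repeat them.

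\section{Proofs of abstract results}\label{sec:proofs}

We abbreviate
\[
M=\max\{C_2,\sqrt{C_4}\},\qquad S=\sum_{i\ge0}\rho(i),\qquad R=\sqrt{\sum_{i\ge0}(i+1)\rho(i)}.
\]
Since $0\le\rho\le1=\rho(0)$, we have
\begin{equation}\label{eq:SR}
1\le S\le R^2\qquad\text{and}\qquad S^2\le2\sum_{0\le j\le i}\rho(i)\rho(j)\le2R^2.
\end{equation}
Both theorems come from the following approximate integration by parts formula.

\begin{thm}\label{thm:pre}
Assume \textup{(A1)}. Let $A\in C^1(\bR^d,\bR^d)$, and suppose that every entry of $DA$ is bounded by $L_1$ in absolute value and is $L_2$-Lipschitz with respect to $|\cdot|_1$. Then
\begin{align*}
\bigl|\mu\bigl(W\cdot A(W)-\langle\Sigma_N,DA(W)\rangle\bigr)\bigr|
&\le6d^3MR\,(\|f\|_\infty L_2+L_1)\Bigl(\frac{K+1}{\sqrt N}+\sum_{i>K}\rho(i)\Bigr)\\
&\quad+\sqrt N\max_{0\le n<N}|\mu(\bar f^n\cdot A(W_n))|.
\end{align*}
\end{thm}

\subsection{Proof of Theorem \ref{thm:pre}}
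Redefine $\bar f^i=0$ for integers $i\notin[0,N-1]$. Then \eqref{eq:two} and \eqref{eq:four} hold for all integer times $i\le j\le k\le l$. For $r\in\bZ$ and $0\le n<N$ put
\[
Q_r=\frac1N\sum_{m\in\bZ}\bar f^m\otimes\bar f^{m+r},\qquad
V_n=W-W_n=\frac1{\sqrt N}\sum_{|r|\le K}\bar f^{n+r}.
\]
Note that $\Sigma_N=\sum_r\mu(Q_r)$. Define $E_n$ by $A(W)=A(W_n)+DA(W)V_n+E_n$. Taking the scalar product with $\bar f^n/\sqrt N$ and summing over $n$ gives
\begin{equation}\label{eq:dec}
\begin{split}
W\cdot A(W)-\langle\Sigma_N,DA(W)\rangle
&=\frac1{\sqrt N}\sum_{n=0}^{N-1}\bar f^n\cdot A(W_n)+\frac1{\sqrt N}\sum_{n=0}^{N-1}\bar f^n\cdot E_n\\
&\quad+\sum_{|r|\le K}\langle Q_r-\mu(Q_r),DA(W)\rangle-\sum_{|r|>K}\langle\mu(Q_r),DA(W)\rangle.
\end{split}
\end{equation}
The fourth-order condition is needed only for the third sum, through the next lemma.

\begin{lem}\label{lem:lag}
For every $r\in\bZ$, each entry of $Q_r$ has variance at most $8M^2S/N$.
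\end{lem}

\begin{proof}
Since $Q_{-r}$ is the transpose of $Q_r$, we may take $r\ge0$. Fix $\alpha,\beta$ and put $U_n=\bar f^n_\alpha\bar f^{n+r}_\beta$. For $s\ge0$, the four factors of $U_nU_{n+s}$ occur at the times
\[
n\ \le\ n+\min\{r,s\}\ \le\ n+\max\{r,s\}\ \le\ n+r+s.
\]
By \eqref{eq:four}, $\mu(U_nU_{n+s})$ is therefore within $C_4\rho(|r-s|)$ of
\[
\mu(U_n)\mu(U_{n+s})\quad\text{if }s\ge r,\qquad\quad
\mu(\bar f^n_\alpha\bar f^{n+s}_\alpha)\,\mu(\bar f^{n+r}_\beta\bar f^{n+r+s}_\beta)\quad\text{if }s<r.
\]
When $s<r$, both of these products have absolute value at most $C_2^2\rho(s)$, by \eqref{eq:two} and $\rho(r)\le\rho(s)\le1$. So for every $s\ge0$,
\[
|\Cov(U_n,U_{n+s})|\le C_4\rho(|r-s|)+2C_2^2\rho(s).
\]
The sum of the right side over $s\ge0$ is at most $4M^2S$. Hence
\[
\Var\bigl((Q_r)_{\alpha\beta}\bigr)\le\frac2{N^2}\sum_{n=0}^{N-1}\sum_{s\ge0}|\Cov(U_n,U_{n+s})|\le\frac{8M^2S}N.\qedhere
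\]
\end{proof}

We now bound the absolute values of the expectations of the four terms in \eqref{eq:dec}. The first contributes at most $\sqrt N\max_n|\mu(\bar f^n\cdot A(W_n))|$.

For the second, $E_n=\int_0^1\bigl(DA(W-uV_n)-DA(W)\bigr)V_n\,du$, so each coordinate of $E_n$ is at most $\frac12L_2|V_n|_1^2$ in absolute value. By Cauchy--Schwarz and \eqref{eq:two},
\[
\mu(|V_n|_1^2)\le d\sum_\alpha\mu\bigl((V_n)_\alpha^2\bigr)\le2d^2C_2S\,\frac{2K+1}N.
\]
As $|\bar f^n|_1\le2d\|f\|_\infty$, the second term contributes at most $2d^3C_2S\|f\|_\infty L_2(2K+1)/\sqrt N$.

By Lemma \ref{lem:lag} and Cauchy--Schwarz, the third contributes at most $d^2L_1M\sqrt{8S}\,(2K+1)/\sqrt N$.

By \eqref{eq:two}, the entries of $\mu(Q_r)$ are bounded by $C_2\rho(|r|)$, so the fourth contributes at most $2d^2L_1C_2\sum_{i>K}\rho(i)$.

Finally, \eqref{eq:SR} shows that $2S$ and $\sqrt{8S}$ are both at most $3R$, and that $R\ge1$. Adding the four bounds and using $2K+1\le2(K+1)$ proves the theorem. \qed

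\subsection{Proof of Theorem \ref{thm:main}}
On a product space, let $Y\sim\mathcal N(0,\Sigma_N)$ be independent of $W$. For $0\le\theta\le\pi/2$ put
\[
X_\theta=W\sin\theta+Y\cos\theta,\qquad\varphi(\theta)=\bE h(X_\theta).
\]
The left side of \eqref{eq:main} is $|\varphi(\pi/2)-\varphi(0)|$. Since $\nabla h$ is bounded, we may differentiate under the expectation. Gaussian integration by parts in $Y$ gives
\[
\bE[Y\cdot\nabla h(X_\theta)]=\cos\theta\;\bE\langle\Sigma_N,D^2h(X_\theta)\rangle.
\]
This holds also for singular $\Sigma_N$, as one sees by writing $Y$ as $\Sigma_N^{1/2}$ times a standard normal vector. Therefore
\[
\varphi'(\theta)=\cos\theta\;\bE\bigl[W\cdot\nabla h(X_\theta)-\sin\theta\,\langle\Sigma_N,D^2h(X_\theta)\rangle\bigr].
\]
Condition on $Y=y$ and set $A(w)=\nabla h(y\cos\theta+w\sin\theta)$. The bracket becomes
\[
W\cdot A(W)-\langle\Sigma_N,DA(W)\rangle.
\]
By the mean value theorem, Theorem \ref{thm:pre} applies with $L_1=\|D^2h\|_\infty$ and $L_2=\|D^3h\|_\infty$. Moreover, (A2) says that $|\mu(\bar f^n\cdot A(W_n))|\le\tilde\rho(K)$. Thus $|\varphi'(\theta)|$ is at most $\cos\theta$ times the right side of \eqref{eq:main}. Integrating over $[0,\pi/2]$ finishes the proof. \qed

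\subsection{Proof of Theorem \ref{thm:1d}}
Here we use one textbook fact \cite[Lemma 2.4]{CGS}. If $g$ is $1$-Lipschitz, then the equation $B'(x)-xB(x)=g(x)-\bE g(Z)$ has a solution with $B'$ absolutely continuous and
\[
\|B\|_\infty\le2,\qquad\|B'\|_\infty\le\sqrt{2/\pi},\qquad\|B''\|_\infty\le2.
\]
Given a $1$-Lipschitz $h$, take $g(x)=h(\sigma_Nx)/\sigma_N$ and $A(w)=B(w/\sigma_N)$. Then
\[
\mu(h(W))-\bE h(\sigma_NZ)=\mu\bigl(\sigma_N^2A'(W)-WA(W)\bigr),
\]
and $\|A\|_\infty\le2$, $\|A'\|_\infty\le\sigma_N^{-1}$, $\|A''\|_\infty\le2\sigma_N^{-2}$. Applying (B2) to $A/(2\max\{1,\sigma_N^{-2}\})$ gives
\[
|\mu(\bar f^nA(W_n))|\le2\max\{1,\sigma_N^{-2}\}\tilde\rho(K).
\]
The claim now follows from Theorem \ref{thm:pre} with $L_1=\sigma_N^{-1}$ and $L_2=2\sigma_N^{-2}$, because
\[
6MR\,(2\|f\|_\infty\sigma_N^{-2}+\sigma_N^{-1})\le C_\#.\eqno\qed
\]

\begin{thebibliography}{99}

\bibitem{B} E. Bolthausen, \emph{On the central limit theorem for stationary mixing random fields}, Ann. Probab. 10 (1982), 1047--1050.

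\bibitem{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao, \emph{Normal Approximation by Stein's Method}, Springer, Heidelberg, 2011.

\bibitem{HaL} Y. Hafouta and J. Lepp\"anen, \emph{Optimal CLT error bounds in the second order Wasserstein metric via Stein's method for weakly dependent sequences}, arXiv:2610.30352.

\bibitem{Ha} B. E. Hansen, \emph{Consistent covariance matrix estimation for dependent heterogeneous processes}, Econometrica 60 (1992), 967--972.

\bibitem{H} O. Hella, \emph{Central limit theorems with a rate of convergence for sequences of transformations}, arXiv:1811.06062.

\bibitem{HL} O. Hella and J. Lepp\"anen, \emph{Central limit theorems with a rate of convergence for time-dependent intermittent maps}, arXiv:1811.11170.

\bibitem{HLS} O. Hella, J. Lepp\"anen and M. Stenlund, \emph{Stein's method for dynamical systems}, arXiv:1701.02966.

\bibitem{LS} J. Lepp\"anen and M. Stenlund, \emph{Sunklodas' approach to normal approximation for time-dependent dynamical systems}, arXiv:1906.03217.

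\bibitem{M} E. Meckes, \emph{On Stein's method for multivariate normal approximation}, in High Dimensional Probability V, IMS Collections 5 (2009), 153--178.

\bibitem{NW} W. K. Newey and K. D. West, \emph{A simple, positive semi-definite, heteroskedasticity and autocorrelation consistent covariance matrix}, Econometrica 55 (1987), 703--708.

\bibitem{R} A. R\"ollin, \emph{Stein's method in high dimensions with applications}, arXiv:1101.4454.

\bibitem{Sl} D. Slepian, \emph{The one-sided barrier problem for Gaussian noise}, Bell System Tech. J. 41 (1962), 463--501.

\bibitem{St} C. Stein, \emph{A bound for the error in the normal approximation to the distribution of a sum of dependent random variables}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. II (1972), 583--602.

\end{thebibliography}
\end{document}
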